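\documentclass{elsart}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{frontmatter}

\title{Exact box counting on Sierpinski networks: optimal edge coverings and their log-periodic staircase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhou, Jiang and Sornette (2006) proposed to measure the fractal dimension of a network from the minimal number $N_E(\ell)$ of boxes of diameter $\ell$ that cover its edges. They calibrated the method on the Sierpinski network, where $N_E$ was known at powers of two and was otherwise estimated by simulated annealing. We solve this covering problem by proving lower bounds and constructing tilings that reach them. For $2^k\le\ell<2^{k+1}$ and generation $g$, we find $N_E=c\,3^{g-1-k}+O(1)$, where $c$ takes the values $1$, $3/4$, $2/3$, $35/54$ and $23/36$ on five explicit intervals of $\ell/2^k$, and we give the remainder exactly. These intervals fill the octave except for a window of width $1/112$, in which our bounds differ by less than $0.04\%$. For $g\le15$ the result is exact at every $\ell$. It yields the log-periodic correction in closed form outside the window, and proves an identity between node and edge coverings that had been observed numerically. It also shows that regression on all integer box sizes stays biased however large the network is: the estimate ends up between $1.43$ and $1.50$, whereas the dimension is $1.585$.
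\end{abstract}

\end{frontmatter}

\section{Introduction}

Many biological and technological networks look alike at different scales. Song, Havlin and Makse \cite{SHM} quantified this property by covering the nodes with as few boxes of a given diameter as possible, and by reading a fractal dimension from the decay of the number of boxes. The minimization is hard in general. It has been attacked by greedy colouring and burning \cite{SGHM}, by the elimination of unnecessary boxes \cite{SKAH}, and by many other algorithms, which are compared in \cite{KNM}. To judge such algorithms, and the regressions based on them, one needs networks on which the true minimum is known.

Zhou, Jiang and Sornette \cite{ZJS} proposed to cover edges instead of nodes, and took the Sierpinski network as their test case. Starting from the values at $\ell=2^k$, they argued that
\begin{equation}\label{eq:DSI}
N_E(\ell)\sim \ell^{-D_f}\phi(\log_2\ell),\qquad D_f=\ln3/\ln2,
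\end{equation}
with $\phi$ of period one. They estimated $N_E$ at the other sizes by simulated annealing on the sixth generation, and found that sampling $\ell$ geometrically removes a bias in the fitted dimension. The function $\phi$ itself was not determined.

Related exact results concern other quantities. For lattice self-similar sets in Euclidean space, Lalley \cite{Lalley} proved that the rescaled packing and covering numbers approach periodic functions, by a renewal argument that does not give their values. Dettmers {\it et al.} \cite{DGKMR} treated packings of the gasket by Euclidean balls. On the network, problems of fixed range such as domination have been solved by recursions on the states of the three corners \cite{SLZ}. We know of no earlier determination of the minimal box number across an octave of sizes.

In this paper, we first reduce an arbitrary covering to three numbers per block of the network, which record how far boxes reach across its corners. We bound the box number from below by exchanging charges between neighbouring blocks, in the manner of the discharging method \cite{CW}, and we reach the bounds with recursive tilings. The main result is Eq.~(\ref{eq:main}). It is exact except in one narrow window of sizes on networks of generation $16$ or more, where we obtain only close two-sided bounds. We then apply it to the function $\phi$, to node covering and to the bias of the fitted dimension. No simulation is used.

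\section{Optimal coverings of Sierpinski networks}

\subsection{Cells, blocks and distances}

The network $\Delta_1$ is a triangle with unit edges, and $\Delta_{g+1}$ consists of three copies of $\Delta_g$ joined pairwise at their corners. Thus $\Delta_g$ has side $L=2^{g-1}$ and $3^g$ edges. A box of size $\ell$ is a set of edges whose end nodes are at mutual distances at most $\ell$, distances being measured in $\Delta_g$. Allowing boxes to overlap does not change the minimal number $N_E(\ell)$ needed to cover all edges.

One box suffices for $\ell\ge L$. For $\ell<L$ we write
\begin{equation}
s=2^k\le\ell<2s,\qquad n=g-1-k\ge1,\qquad \xi=\ell/s,
\end{equation}
and we divide the values of $\xi$ into six ranges:
\[
\begin{array}{cccccc}
\rm I&\rm II&\rm III&\rm IV&\rm V&\rm VI\\
{}[1,\frac32)&[\frac32,\frac74)&[\frac74,\frac{15}8)&[\frac{15}8,\frac{27}{14})&[\frac{27}{14},\frac{31}{16})&[\frac{31}{16},2)
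\end{array}
\]

The sub-networks of sides $s$, $2s$ and $4s$ are called {\it cells}, {\it blocks} and {\it triads}. There are $3^n$ cells and $3^{n-1}$ blocks. The corners of the blocks are the {\it junctions}, and their number is $J=(3^n+3)/2$. Each belongs to two blocks, except for the three corners of $\Delta_g$. They lie on a triangular lattice of mesh $2s$, so no box contains two of them.

It is convenient to measure lengths in units of $s/S$, with $S$ chosen later. A cell then has side $S$, and
\begin{equation}
\ell=2S-\delta,\qquad \delta=(2-\xi)S>0 .
\end{equation}
Consider a block with corners $A,B,C$ and cells $\Gamma_A,\Gamma_B,\Gamma_C$. In each cell we use barycentric coordinates $x=(x_A,x_B,x_C)$ of sum $S$, where $x_B$ is the weight of the corner pointing towards $B$, and so on. An edge changes a coordinate by at most its length. By induction on the generation, a coordinate that is not maximal can always be increased along some edge, and a sub-network has diameter equal to its side. A node $x\in\Gamma_A$ is therefore at distances
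\begin{equation}\label{eq:corner}
S-x_A,\qquad 2S-x_B,\qquad 2S-x_C
\end{equation}
from $A$, $B$ and $C$. A shortest path from $x\in\Gamma_A$ to $y\in\Gamma_B$ passes on one side or the other of the central hole, as is well known \cite{HS,Romik}, which gives
\begin{equation}\label{eq:dist}
{\rm dist}(x,y)=\min\{2S-x_B-y_A,\;3S-x_C-y_C\}.
\end{equation}

\subsection{Small boxes}\label{s:ring}

The central hole of a block is bounded by a ring of $3s$ edges. For $s\ge2$, opposite nodes of the ring are at distance $3s/2$ by (\ref{eq:dist}). If two boxes share the edges of the ring, some node lies in both, and its opposite lies in one of them. Hence a ring needs three boxes when $\xi<3/2$. By (\ref{eq:corner}), rings of different blocks are at least $2s$ apart, so that $N_E\ge3^n$. For $s=1$ the same bound holds because a box has at most three edges. Taking the cells as boxes gives
\begin{equation}\label{eq:I}
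N_E=3^n\qquad\text{in range I}.
\end{equation}

\subsection{Reduction of a covering to ports and costs}

Suppose that a box has edges in two blocks. A shortest path between its two parts contains only one junction, so the blocks share a junction $v$ through which all such paths pass. We say that the box {\it crosses} $v$. Its greatest distances from $v$ in the two blocks, called its depths, add up to at most $\ell$. A box cannot have edges in three blocks. Indeed, of three nodes chosen in these blocks, each would be joined to the other two through two different corners of its block, and the three distances would add up to at least $6S$.

We can arrange that each junction $v$ is crossed by at most one box, without adding boxes. Assign each box crossing $v$ to the block where it is deeper, breaking ties arbitrarily. Its other, shallow part has depth less than $S$ and lies in a cell at $v$.
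\begin{itemize}
\item If all these boxes are assigned to the same block, take one whose shallow part is deepest. Give it all edges of the other block up to that depth, and delete the shallow parts of the other boxes.
\item If both blocks occur, delete all shallow parts. In each block, add the whole cell at $v$ to one of the boxes assigned to that block. This is allowed because a node of the block outside the cell is no farther from any node of the cell than from $v$.
\end{itemize}
A box that still crosses $v$ now contains $v$, and we call it the box of $v$. If no box crosses $v$, we choose any box containing $v$. These $J$ boxes are distinct. Every other box lies in a single block and is called {\it free}. The {\it cost} $m$ of a block is its number of free boxes, so the covering has $J+\sum m$ boxes.

Let the box of a corner have depth $S+\sigma$ in a given block. We call $\sigma$ the {\it port} of the block at this corner. Two ports at the same junction are said to face each other. They satisfy
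\begin{equation}\label{eq:ports}
-S\le\sigma\le S-\delta,\qquad \sigma+\sigma'\le-\delta .
\end{equation}
In particular, one of two facing ports is negative.

\subsection{Blocks of cost zero or one}

Draw the limiting Sierpinski gasket on each cell. A point $x$ of the gasket in $\Gamma_A$ lies in an elementary triangle of the network. We attach to $x$ the vertex of this triangle nearest to $A$, and an edge of the triangle ending at that vertex. For each coordinate, the edge has an end where this coordinate is at most that of $x$. By (\ref{eq:corner}), the edge must be covered by a free box if
\begin{equation}\label{eq:exposed}
x_A<-\sigma_A,\qquad x_B<S-\sigma_B,\qquad x_C<S-\sigma_C .
\end{equation}
We then call $x$ {\it exposed}, and similarly in the other cells. Applying (\ref{eq:dist}) to the attached vertices shows that exposed points $x\in\Gamma_A$ and $y\in\Gamma_B$ need different free boxes if
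\begin{equation}\label{eq:conflict}
x_B+y_A<\delta,\qquad x_C+y_C<S+\delta .
\end{equation}

When $\delta>1$, we call an integer $b$ {\it admissible} if $(1,b,S-1-b)$ is a point of the gasket. If $S$ is a power of two, all $b$ from $0$ to $S-1$ are admissible, since the first row of unit triangles is complete. For $S=14$, the values $b=4,6,9,11$ are admissible. To see this, subtract $7$ from the largest coordinate. This gives either a point on a side of a half-size gasket, or a permutation of $(4,2,1)$. The latter is in the half-size gasket because the binary expansions of $4/7$, $2/7$ and $1/7$ have exactly one digit $1$ in each position.

We call a pair $(\alpha,\beta)$ of positive numbers {\it critical} if $\alpha+\beta>S-\delta$, or if one of them exceeds an admissible $b$ and the other exceeds $S-2-b$. All our remaining lower bounds rest on two properties.

{\bf Property A.} {\it In a block of cost $0$ with $\sigma_C=-\gamma<0$, we have $\sigma_A+\sigma_B\ge S$ and $\sigma_A,\sigma_B\ge\max(\gamma,\delta)$. In particular, only one port is negative. Moreover, for admissible $b$:
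\begin{itemize}
\item if $\gamma>1$, then $\sigma_A\ge b+1$ or $\sigma_B\ge S-b$, and likewise with $A$ and $B$ exchanged;
\item if $\gamma>b$, then $\sigma_A,\sigma_B\ge b+1$.
\end{itemize}}

Indeed, no point of $\Gamma_C$ is exposed. The points $(t,S-t,0)$ give $\sigma_A+\sigma_B\ge S$, and then $\sigma_A,\sigma_B\ge\delta$ by (\ref{eq:ports}). The points $(S-t,0,t)$ with $t<\gamma$ give $\sigma_A\ge\gamma$. The last two claims come from the points $(S-1-b,b,1)$ and $(S-1-b,1,b)$. For the second of these we use $S-\sigma_B\ge\delta>1$.

{\bf Property B.} {\it In a block of cost $1$ with $\sigma_A=-\alpha$, $\sigma_B=-\beta$ and $(\alpha,\beta)$ critical, we have $\sigma_C\ge\min(\alpha,\beta)>0$. If $\beta>b$ and $\alpha>S-2-b$ with $b$ admissible, we also have $\sigma_C\ge\min(\alpha,b+1)$.}

To prove this, take $x=(\alpha-\epsilon,0,S-\alpha+\epsilon)\in\Gamma_A$ with $\epsilon$ small. If $\alpha+\beta>S-\delta$, take $y=(0,\beta-\epsilon,S-\beta+\epsilon)\in\Gamma_B$. Condition (\ref{eq:conflict}) holds, so one of the two points is not exposed. Only the inequality involving $\sigma_C$ can fail, whence $\sigma_C\ge\min(\alpha,\beta)-\epsilon$ for all small $\epsilon$. Under the second hypothesis, the choice $y=(1,b,S-1-b)$ gives $\sigma_C\ge\min(\alpha,b+1)$ in the same way. This is at least $\min(\alpha,\beta)$ unless $\beta>b+1$, in which case $\alpha+\beta>S-\delta$.

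\subsection{Lower bounds from single blocks}

For $\delta>1$ and a finite set $\Theta$ of non-negative thresholds, we define the {\it rank} of a port by
\begin{equation}
\rho(\sigma)=\#\{t\in\Theta:\sigma\ge t\}-\#\{t\in\Theta:\sigma<-t-1\}.
\end{equation}
By (\ref{eq:ports}), facing ports have $\rho+\rho'\le0$. The sum of all ranks is thus at most $3|\Theta|$, the largest possible contribution of the corners of $\Delta_g$. We write $R$ for the sum of the three ranks of a block.

{\bf Range II.} Take $S=4$, so that $\delta>1$, and $\Theta=\{0,2\}$. We claim that $4m+R\ge3$.
\begin{itemize}
\item Let $m=0$. With no negative port, $R\ge3$. Otherwise let $-\gamma$ be the negative port. By Property A the others are positive with sum at least $4$, so their ranks add up to at least $3$. This settles $\gamma\le1$. If $\gamma>1$, both are at least $2$ (take $b=1$). Since $\gamma\le S-\delta<3$, we get $R=3$.
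\item Let $m=1$, and order the ports as $\sigma_A\le\sigma_B\le\sigma_C$. If $R\le-2$, then $\sigma_A=-\alpha$ and $\sigma_B=-\beta$ are negative, and either $\beta>1$ or $\alpha>3$. The pair is critical, so $\rho(\sigma_C)\ge1$. This forces both $\alpha>3$ and $\beta>1$. Property B then gives $\sigma_C\ge2$ and $\beta\le\sigma_C<3$, whence $R=-1$, a contradiction.
\item Let $m\ge2$. The claim can fail only if $m=2$ and all ports are below $-3$. The points $(3,1,0)\in\Gamma_A$, $(0,3,1)\in\Gamma_B$ and $(1,0,3)\in\Gamma_C$ are then exposed and satisfy (\ref{eq:conflict}) pairwise, which requires $m\ge3$.
\end{itemize}
Summing over the blocks gives $4\sum m+6\ge3^n$, that is,
\begin{equation}\label{eq:II}
N_E\ge3^{n+1}/4\qquad(\xi<7/4).
\end{equation}

{\bf Range III.} Take $S=8$ and $\Theta=\{0,4,5\}$. We claim that $6m+R\ge3$. This is clear for $m\ge2$.
\begin{itemize}
\item Let $m=0$, with a negative port $-\gamma$ (otherwise $R\ge3$). By Property A the other two ranks add up to at least $3$. If $\gamma>1$, the choice $b=3$ shows that both ports reach $4$ or one reaches $5$, so their ranks add up to at least $4$. If $\gamma>5$, they add up to $6$. Hence $R\ge3$.
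\item Let $m=1$ and $R\le-4$, with the ports ordered as above. Then either $\alpha>6$ and $\beta>0$, or $\alpha>5$ and $\beta>1$. The pair is critical, so $\rho(\sigma_C)\ge1$. This forces $\beta>5$, hence $\sigma_C>5$ and $R\ge-3$, a contradiction.
\end{itemize}
Summing gives $6\sum m+9\ge3^n$, that is,
\begin{equation}\label{eq:III}
N_E\ge2\cdot3^{n-1}\qquad(\xi<15/8).
\end{equation}

\subsection{Lower bounds from triads}

Now let $n\ge2$. The cost of a triad is the sum of the costs of its three blocks. Each block has one {\it outer} port, at a corner of the triad, and $R$ now denotes the sum of the three outer ranks. We take $\Theta=\{0,5,10\}$, so that the negative ranks begin below $-1$, $-6$ and $-11$.

{\bf Property C.} {\it For any $\delta>0$, a triad has cost at least $1$, and a triad of cost $1$ has at most one negative outer port. If $S=14$ or $16$ and $\delta>1$, then $R\ge2$ for cost $1$ and $R\ge-4$ for cost $2$. The only possible exception is $S=16$, cost $2$ and outer ranks $(1,-3,-3)$.}

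The claims about $R$ use four consequences of Properties A and B, valid for both values of $S$.
\begin{enumerate}
\item[(F1)] A pair with $\alpha>S-3$ and $\beta>1$ is critical ($b=S-3$).
\item[(F2)] A pair with $\alpha>S-8$ and $\beta>6$ is critical ($b=6$). If $\alpha>8$, it forces the third port of a block of cost $1$ to be at least $7$.
\item[(F3)] If a block of cost $0$ has a port below $-6$, its other ports are at least $7$. If it has a port below $-11$, they are at least $12$.
\item[(F4)] Suppose that a block of cost $0$ has a port below $-1$, and that $-\beta$ faces one of its other ports. Then $(\alpha,\beta)$ is critical for every $\alpha>11$. For $S=14$ this follows from (F1). For $S=16$, Property A with $b=1$ gives $\beta>3$, and we use $b=3$.
\end{enumerate}
Note also that a block of cost $1$ with three negative ports has no critical pair.

{\bf Cost 0.} Each of the three inner junctions needs a negative port, and each block has at most one. Going round the triad in the appropriate direction, every block therefore has a negative port behind it and a positive port ahead. By Property A and (\ref{eq:ports}), the positive port grows by at least $\delta$ at each step. This is impossible on a cycle.

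{\bf Cost 1.} Let $X$ and $Y$ have cost $0$ and $K$ have cost $1$. We may assume that the port of $Y$ facing $X$ is negative. The other ports of $Y$, namely $q$ facing $K$ and the outer port $q'$, are positive with $q+q'\ge S$. The port of $K$ facing $Y$ is $-\alpha$, with $\alpha\ge q+\delta$. If no outer port is negative then $R\ge3$, so suppose that some outer port is $-\gamma<0$. There are four cases.
\begin{enumerate}
\item[(i)] {\it $X$ has no negative port.} Then $-\gamma$ belongs to $K$, which has three negative ports. The ports of $K$ and $Y$ facing $X$ are at most $-\delta$. By (F1), $\alpha\le S-3$. So $q<S-4$, and Property A with $b=4$ gives $q'\ge5$. If $\gamma>6$, then (F2) gives $\alpha\le S-8$. So $q<S-9$, and $b=9$ gives $q'\ge10$. Finally, (F4) excludes $\gamma>11$. Hence $R\ge2$.
\item[(ii)] {\it The outer port of $X$ is $-\gamma$.} Let its port $p$ face $Y$ and its port $p'$ face $K$. Then $p,p'\ge\gamma$, $p+p'\ge S$ and $q,q'\ge p+\delta$. The inner ports of $K$ form a critical pair, so its outer port is $\kappa\ge\min(p',q)+\delta$. Thus $\kappa,q'>\gamma$ and $\kappa+q'\ge S+\delta$.
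\item[(iii)] {\it The negative port of $X$ faces $Y$.} Let $p$ face $K$ and let $p'$ be outer. Then $-\gamma$ belongs to $K$, which has three negative ports. Any two of $p+\delta$, $q+\delta$ and $\gamma$ therefore add up to at most $S-\delta$. Since $p'\ge S-p$ and $q'\ge S-q$, we get $p',q'>\gamma$ and $p'+q'\ge S+3\delta$.
\item[(iv)] {\it The negative port of $X$ faces $K$.} Let $p$ face $Y$ and let $p'$ be outer. Again $-\gamma$ belongs to $K$. We have $q,q'\ge p+\delta$, hence $p'+q'\ge S+\delta$. The port $\tau$ of $K$ facing $X$ is smaller than $p$ and $p'$, and so is smaller than $\alpha$. If $\gamma>11$, then (F4) gives $\tau\ge\min(\alpha,\gamma)$. Thus $\tau\ge\gamma$, and $p',q'>11$.
\end{enumerate}
In every case only one outer port is negative, a conclusion that uses neither (F1)--(F4) nor $\delta>1$. In cases (ii)--(iv) the other two outer ports add up to more than $15$, so their ranks add up to at least $4$. Their ranks add up to $6$ when $\gamma>11$. Hence $R\ge2$.

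{\bf Cost 2.} Suppose first that two blocks $X$ and $Y$ have cost $0$, named as above. The outer port of $Y$ is positive. If that of $X$ is below $-11$, that of $Y$ exceeds $11$ as in (ii), and $R\ge-3$. Otherwise $R\ge1-2-3=-4$.

It remains to treat a block $X$ of cost $0$ with two blocks $K$ and $K'$ of cost $1$. Let $r_X,r,r'$ be their outer ranks, and let $\tau,\tau'$ be the ports at the junction of $K$ and $K'$. Assume that $R\le-5$.

If the outer port of $X$ is non-negative, then $(r_X,r,r')=(1,-3,-3)$. We must exclude this for $S=14$. If both inner ports of $X$ are non-negative, (F1) makes both $\tau$ and $\tau'$ positive, contrary to (\ref{eq:ports}). So $X$ has a negative port, facing $K'$ say. Its outer port is below $5$, so its port facing $K$ exceeds $9$. Property B gives $\tau>10$, hence $\tau'<-11$, and then shows that the port of $K'$ facing $X$ exceeds $11$. By Property A the outer port of $X$ exceeds $12$, a contradiction.

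Now let the outer port of $X$ be negative. The ports of $K$ and $K'$ facing $X$ are $-\alpha$ and $-\alpha'$, with $\alpha,\alpha'>0$ and $\alpha+\alpha'>S+2$. Name the blocks so that $\tau'<0$.

Suppose that $K$ or $K'$ has a non-negative outer port. This port has rank $1$, the other two outer ranks are $-3$, and $\alpha,\alpha'>13$ by (F3). If $r'=-3$, Property B gives $\tau'>0$. If $r=-3$, it gives $\tau>11$, hence $\tau'<-12$ and $r'=3$. Both conclusions are contradictory.

The outer ports of $K$ and $K'$ are therefore negative, say $-\gamma$ and $-\gamma'$. It follows that no two of $\alpha'$, $|\tau'|$ and $\gamma'$ form a critical pair. We contradict this in four steps.
\begin{enumerate}
\item Suppose that $r,r'\le-2$. By (F2), $\alpha'\le8$, so $\alpha>8$ and $\tau\ge7$. Then $|\tau'|>8$, which is critical with $\gamma'$. Hence one of $r,r'$ is at least $-1$, and so $r_X\le-1$. Now (F4) applies, and it gives $r'\ge-2$.
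\item Suppose that $r=-3$. By (F4), $\tau\ge\min(\alpha,\gamma)$. Then $|\tau'|>\alpha$ or $|\tau'|>11$, and in both cases $|\tau'|$ is critical with $\alpha'$. Hence $r\ge-2$ and $r+r'\ge-3$, so $r_X\le-2$.
\item By (F3), $\alpha,\alpha'>8$, so $r'\ge-1$ by (F2). If $r=-2$, then $\tau\ge7$, and $|\tau'|>8$ is critical with $\alpha'$. Hence $r\ge-1$.
\item Only $(r_X,r,r')=(-3,-1,-1)$ is left. Then $\alpha'>13$ and $\gamma'>1$, which is a critical pair by (F1).
\end{enumerate}
This proves Property C.

We now sum over the $3^{n-2}$ triads. In range IV we take $S=14$. Every triad of cost $m$ has $6m+R\ge8$, so $6\sum m+9\ge8\cdot3^{n-2}$. For $n\ge3$, integrality gives $\sum m\ge4\cdot3^{n-3}-1$, that is,
\begin{equation}\label{eq:IV}
N_E\ge(35\cdot3^{n-3}+1)/2\qquad(\xi<27/14).
\end{equation}

In range V we take $S=16$ and give each outer port the charge $2\rho+{\rm sgn}\,\rho$. Facing charges still have a non-positive sum. By Property C, the total charge of a triad is at least $5$ for $m=1$. It is at least $-11$ for $m=2$, the exceptional ranks included, and it is always at least $-21$. Thus $16m$ plus the charge is at least $21$. The corners of $\Delta_g$ carry a total charge of at most $21$, so $16\sum m+21\ge21\cdot3^{n-2}$, and
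\begin{equation}\label{eq:V}
N_E\ge(31\cdot3^{n-1}+3)/16\qquad(\xi<31/16).
\end{equation}

Finally, for any $\xi$, a triad of cost $m$ has at most $2m-1$ negative outer ports. Each of the $(3^{n-1}-3)/2$ junctions between triads needs one. Hence $\sum m\ge(5\cdot3^{n-2}-3)/4$, and
\begin{equation}\label{eq:VI}
N_E\ge(23\cdot3^{n-2}+3)/4\qquad(\xi<2).
\end{equation}

\subsection{Tilings that reach the bounds}

Since $N_E$ is non-increasing, it suffices to treat the smallest size in ranges II, III, IV and VI. We describe the joining of three sub-networks by listing them in cyclic order. Each is written $(a,b|c)$, where $c$ refers to its outer corner and $b$ meets the entry $a$ of the next one.

{\bf Stars.} We shall use the perfect codes of the Tower of Hanoi graphs \cite{CN,KMP}, whose construction we recall. Divide a sub-network into $3^j$ equal pieces, each declared a centre or a leaf. Label all corners of a centre $\sf c$. Label one corner of a leaf $\sf o$ and the other two $\sf e$. Coinciding corners must carry $\sf c$ and $\sf o$, or $\sf e$ and $\sf e$. For $j=0$ we have the outer patterns $\sf ccc$ and $\sf oee$. The rules
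\[
\begin{array}{ll}
\sf (c,c|c)(o,e|e)(e,o|e)\to cee,\qquad&\sf (e,e|o)^3\to ooo,\\
\sf (o,o|o)(c,e|e)(e,c|e)\to oee,&\sf (e,e|c)^3\to ccc
\end{array}
\]
produce $\sf ccc$ and $\sf oee$ for all even $j$, and $\sf cee$ and $\sf ooo$ for all odd $j$. The patterns $\sf oee$ and $\sf ooo$ contain $\lfloor3^j/4\rfloor$ disjoint stars, each made of a centre and three leaves. The patterns $\sf ccc$ and $\sf cee$ have $\lfloor(3^j+3)/4\rfloor$ centres, and every leaf touches exactly one of them.

{\bf Range II.} Take the cells as pieces. In each star, add to each leaf the adjacent half-size copy inside the centre. The three boxes have diameter at most $3s/2$ and cover four cells. Every remaining cell is a box. This uses $3^n-\lfloor3^n/4\rfloor=\lceil3^{n+1}/4\rceil$ boxes, as required by (\ref{eq:II}).

{\bf Blocks.} From now on $S\le s$ is a power of two and $\delta$ is an integer. A cell is a union of {\it atoms} of side $1$. We index an atom by its smallest coordinates, which add up to $S-1$.

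A tiling of a sub-network has type $(\sigma_A,\sigma_B,\sigma_C;m)$ if it consists of one box per corner, possibly empty and of depth at most $S+\sigma$, one box per inner junction, and $m$ other boxes. Two corner boxes whose ports add up to at most $-\delta$ can be merged, so costs add when tilings are joined. A tiling of $\Delta_g$ of cost $m$ has at most $J+m$ boxes. Four types of block are available.
\begin{itemize}
\item $O=(0,0,0;0)$. The three cells are the corner boxes.
\item $Z=(a,b,-c;0)$, for $0\le a,b\le S-\delta$ and $a+b\ge S+c-1$. The box of $A$ is $\Gamma_A$ together with the atoms of $\Gamma_C$ having $x_A\ge S-a$. Its diameter is at most $S+a\le\ell$. The box of $B$ is similar, and that of $C$ consists of the atoms of $\Gamma_C$ with $x_C\ge c$. An uncovered atom would have coordinate sum at most $2S-a-b+c-3<S-1$.
\item $W=(-S,b,-c;1)$, for $c+\delta-1\le b\le S-\delta$. This is $Z$ with $a=S-\delta$ and with the box of $A$ counted as free.
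\item $H=(-\alpha,-\beta,-\gamma;1)$, if any two of the positive integers $\alpha,\beta,\gamma$ add up to at most $S-2\delta+1$. The box of $A$ consists of the atoms of $\Gamma_A$ with $x_A\ge\alpha$, and similarly for $B$ and $C$. All other atoms form one free box. To check its diameter, take such atoms $x\in\Gamma_A$ and $y\in\Gamma_B$. Either $x_B+y_A\ge\delta$, or
\[
x_C+y_C\ge2S-2-(\delta-1)-(\alpha+\beta-2)\ge S+\delta .
\]
In both cases (\ref{eq:dist}) bounds all their distances by $\ell$.
\end{itemize}

{\bf Triads.} In each range we fix numbers $t_j$, and abbreviate the port $t_j$ by $j$ and the port $-t_j-\delta$ by $\bar\jmath$. Thus $j$ may face $\bar\jmath$. We need the types
\[
\begin{gathered}
P_1=(1,2,\bar1;1),\quad P_2=(1,3,\bar2;1),\quad V=(\bar1,\bar1,\bar2;2),\quad V'=(\bar2,\bar2,\bar2;2),\\
Q_1=(1,\bar1,\bar2;2),\quad Q_2=(1,\bar2,\bar3;2),\quad Q_3=(1,\bar3,\bar3;2).
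\end{gathered}
\]
They are built as follows, with the ports of the blocks written out in full.
\[
\begin{array}{ll}
\multicolumn{2}{l}{\text{Range III: }S=4,\ \delta=1,\ t=(0,3)}\\
P_1:&O\;Z(-1,1|3)\;H(-2,-1|{-1})\\
Q_1:&O\;W(-1,1|{-4})\;H(-2,-1|{-1})\\[1mm]
\multicolumn{2}{l}{\text{Range IV: }S=8,\ \delta=1,\ t=(0,3,7)}\\
P_1:&O\;Z(-1,5|3)\;H(-6,-1|{-1})\\
P_2:&O\;Z(-1,1|7)\;H(-2,-1|{-4})\\
Q_2:&O\;W(-1,1|{-8})\;H(-2,-1|{-4})\\
V:&Z(1,7|{-1})\;W(-8,1|{-1})\;H(-2,-2|{-4})\\[1mm]
\multicolumn{2}{l}{\text{Range V: }S=s,\ \delta=2s-\ell\le S/14,\ t=(0,5\delta,S-4\delta)}\\
P_1:&O\;Z(-\delta,S-4\delta|5\delta)\;H(3\delta-S,-\delta|{-\delta})\\
P_2:&O\;Z(-\delta,5\delta|S-4\delta)\;H(-6\delta,-\delta|{-6\delta})\\
Q_3:&O\;H(-\delta,-\delta|3\delta-S)\;H(-\delta,-\delta|3\delta-S)\\
V:&Z(2\delta,S-\delta|{-\delta})\;W(-S,2\delta|{-\delta})\;H(-3\delta,-3\delta|{-6\delta})\\[1mm]
\multicolumn{2}{l}{\text{Range VI: }S=16,\ \delta=1,\ t=(0,3)}\\
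P_1:&O\;Z(-1,13|3)\;H(-14,-1|{-1})\\
V':&Z(4,15|{-4})\;W(-16,4|{-4})\;H(-5,-5|{-4})
\end{array}
\]
In what follows $n\ge3$.

{\bf Range III.} In every sub-network of side $8s$, join the three triads as $(\bar1,1|\cdot)^3$. Each triad may be of type $P_1$, with outer port $2$, or $Q_1$, with outer port $\bar2$. Put one of each at every junction between these sub-networks, and $P_1$ at the corners of $\Delta_g$. The cost is $3+3(3^{n-2}-3)/2=(3^{n-1}-3)/2$, which gives equality in (\ref{eq:III}).

{\bf Range IV.} At side $8s$ we form
\[
\begin{array}{ll}
T_1=(\bar1,\bar1,2;4):&P_1(1,2|\bar1)\;V(\bar2,\bar1|\bar1)\;P_1(1,\bar1|2)\\
T_2=(1,1,\bar2;4):&P_1(\bar1,2|1)\;P_2(\bar2,3|1)\;Q_2(\bar3,1|\bar2)\\
T_3=(1,2,\bar3;4):&P_1(\bar1,1|2)\;P_1(\bar1,2|1)\;Q_2(\bar2,1|\bar3)\\
T_4=(\bar1,\bar2,3;4):&P_1(1,2|\bar1)\;P_2(\bar2,1|3)\;V(\bar1,\bar1|\bar2)\\
U=(2,2,2;3):&P_1(\bar1,1|2)^3 .
\end{array}
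\]
Ports are upper bounds on depths, so $U$ also has ports $(2,3,3)$. With this reading, the five patterns reproduce themselves at twice the side:
\[
\begin{array}{ll}
T_1:&T_1(\bar1,2|\bar1)\;T_4(\bar2,3|\bar1)\;T_3(\bar3,1|2)\\
T_2:&T_4(\bar1,3|\bar2)\;T_3(\bar3,2|1)\;T_2(\bar2,1|1)\\
T_3:&T_3(1,2|\bar3)\;T_2(\bar2,1|1)\;T_1(\bar1,\bar1|2)\\
T_4:&T_2(1,1|\bar2)\;T_1(\bar1,2|\bar1)\;T_4(\bar2,\bar1|3)\\
U:&U(3,2|3)\;T_4(\bar2,\bar1|3)\;T_3(1,\bar3|2).
\end{array}
\]
At side $2^ns$, each $T_i$ costs $4\cdot3^{n-3}$ and $U$ costs $4\cdot3^{n-3}-1$. This gives equality in (\ref{eq:IV}).

{\bf Range V.} The types $T_1$ and $T_4$ of side $8s$ are built as before. We continue with
\[
\begin{array}{lll}
\text{side }8s,&E_1=(1,1,\bar3;4):&P_1(\bar1,2|1)\;P_2(\bar2,3|1)\;Q_3(\bar3,1|\bar3)\\
&E_2=(1,2,3;3):&P_1(\bar1,2|1)\;P_2(\bar2,1|3)\;P_1(\bar1,1|2)\\
\text{side }16s,&E_3=(\bar1,\bar1,1;12):&T_1(\bar1,2|\bar1)\;T_4(\bar2,3|\bar1)\;E_1(\bar3,1|1)\\
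&E_4=(1,1,3;11):&E_2(2,3|1)\;E_1(\bar3,1|1)\;T_4(\bar1,\bar2|3)\\
\text{side }32s,&E_5=(1,\bar1,3;35):&E_4(1,1|3)\;E_3(\bar1,1|\bar1)\;E_3(\bar1,\bar1|1).
\end{array}
\]
Then $E_5(\bar1,1|3)^3$ covers a sub-network of side $64s$ with at most $366+105=471$ boxes. Covering all such sub-networks separately gives
\begin{equation}\label{eq:Vup}
N_E\le157\cdot3^{n-5}\qquad(n\ge6).
\end{equation}

{\bf Range VI.} At side $8s$ we have $U=(2,2,2;3)$ as before, and also
\[
T'=(1,\bar1,\bar2;4):\qquad P_1(1,2|\bar1)\;V'(\bar2,\bar2|\bar2)\;P_1(2,\bar1|1).
\]
Take these $3^{n-3}$ sub-networks as pieces, with the pattern $\sf ccc$ or $\sf cee$. Tile the centres by $U$. Tile the leaves by $T'$, with the port $\bar2$ facing the centre. Through their $\sf e$ corners the leaves form paths and cycles. Orient these, and place the port $1$ ahead and $\bar1$ behind. The cost is
\[
4\cdot3^{n-3}-\lfloor(3^{n-3}+3)/4\rfloor=\lceil(5\cdot3^{n-2}-3)/4\rceil,
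\]
which reaches (\ref{eq:VI}) rounded up.

\subsection{The minimal number of boxes}

We can now collect the bounds and the tilings. For all $g$ and all $\ell$ with $n\ge3$,
\begin{equation}\label{eq:main}
\boxed{\;N_E(\ell)=\begin{cases}
3^n, & 1\le\xi<3/2,\\
\lceil 3^{n+1}/4\rceil, & 3/2\le\xi<7/4,\\
2\cdot3^{n-1}, & 7/4\le\xi<15/8,\\
(35\cdot3^{n-3}+1)/2, & 15/8\le\xi<27/14,\\
\lceil(31\cdot3^{n-1}+3)/16\rceil, & 27/14\le\xi<31/16,\ n\le7,\\
\lceil(23\cdot3^{n-2}+3)/4\rceil, & 31/16\le\xi<2 .
\end{cases}\;}
\end{equation}
In the fifth line, the values $18$, $53$ and $158$ for $n=3,4,5$ are reached by the tilings of range IV. The values $471$ and $1413$ for $n=6,7$ are reached by (\ref{eq:Vup}).

For $n=1$ we have $N_E=3$, since the three corners need different boxes. For $n=2$ we have $N_E=9$ in range I. Elsewhere $N_E=7$, by (\ref{eq:VI}) and the tiling of range II.

The only case left open is range V with $n\ge8$, where
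\begin{equation}\label{eq:window}
(31\cdot3^{n-1}+3)/16\le N_E\le157\cdot3^{n-5}.
\end{equation}
The ratio of these bounds is below $7536/7533<1.0004$. The smallest integer size in range V is $\ell=247$, for which $k=7$. The open case therefore does not arise for $g\le15$, that is, for networks of up to $7\,174\,455$ nodes.

\section{Application to the estimation of the fractal dimension}

\subsection{The log-periodic function}

Since $3^n=3^{g-1}\ell^{-D_f}\xi^{D_f}$, Eq.~(\ref{eq:main}) turns (\ref{eq:DSI}) into
\begin{equation}
N_E(\ell)=3^{g-1}\ell^{-D_f}\phi(\log_2\ell)+O(1),\qquad \phi(\log_2\ell)=c(\xi)\,\xi^{D_f},
\end{equation}
uniformly in $g$ and in $\ell\le L$ outside range V. Here $c=1$, $3/4$, $2/3$, $35/54$ and $23/36$ in ranges I, II, III, IV and VI. In range V, the ratio $N_E/3^n$ lies between $31/48\approx0.64583$ and $157/243\approx0.64609$ for $n\ge6$. Both numbers are strictly between $23/36$ and $35/54$, so every boundary between two ranges is a true jump, including the non-dyadic one at $27/14$.

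The function $\phi$ is thus a sawtooth with several teeth per period. Its minimum $1$ is attained at powers of two, and its supremum $23/12$ is approached just below them. The pure power law through the points $\ell=2^k$ can therefore underestimate the box number by a factor close to two.

\subsection{Node covering compared with edge covering}

Let $N_V(\ell)$ be the minimal number of node sets of diameter at most $\ell$ that cover all nodes. An edge covering also covers the nodes. Conversely, assigning each edge to a box containing one of its ends increases diameters by at most $2$. Hence
\begin{equation}\label{eq:sandwich}
N_E(\ell+2)\le N_V(\ell)\le N_E(\ell).
\end{equation}
It follows that (\ref{eq:main}) also gives $N_V(\ell)$, except possibly at the last two integer sizes of each range. On this network the two methods have the same staircase, up to a shift of the steps by at most two units.

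In particular, (\ref{eq:sandwich}) proves for $3\le k<g$ the identity $N_V(2^k)=N_E(2^k)$, which was observed numerically in \cite{ZJS} for $1<k<g$. For $k=2$ and $g\ge4$, number the nodes of a ring from $0$ to $11$. Consecutive terms of the cyclic sequence $0,5,10,3,8,1,6$ are at distance at least $5$. The sequence has odd length, so the ring needs three node boxes of size $4$, and the argument of Section~\ref{s:ring} applies. For $k=2$ and $g=3$ both numbers equal $1$. This proves the identity in full.

\subsection{The bias of the regression}

Consider first the geometric sampling $\ell=\xi2^k$ proposed in \cite{ZJS}, restricted to integer sizes up to $L$. By (\ref{eq:I}), the sampled points lie exactly on a line of slope $-D_f$ for every phase $1\le\xi<3/2$, and not only for $\xi=1$. This interval is the largest possible: for $\xi\ge3/2$, the two largest sizes give the counts $7$ and $3$.

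Consider next the estimate $\hat D_g$ obtained by regressing $-\ln N_E$ on $\ln\ell$ over all $\ell=1,\dots,L$. For $g=6$ the exact counts are
\[
\begin{array}{c|cccccccccc}
\ell&1&2&3&4\text{--}5&6&7&8\text{--}11&12\text{--}15&16\text{--}31&32\\\hline
N_E&243&81&61&27&21&18&9&7&3&1
\end{array}
\]
They give $\hat D_6=1.37$, the value found by annealing in \cite{ZJS}.

One might expect this bias to disappear on larger networks, but it does not. Write $\ln N_E$ as a sum of downward steps of heights $h_j=\ln[N_E(j-1)/N_E(j)]$, whose total is $(g-1)\ln3$. The variance of $\ln\ell$ over the sample tends to $1$. By Stirling's formula, the covariance of $-\ln\ell$ with the indicator of $\ell<j$ is $w(j/L)+O(g/L)$, where $w(u)=u\ln(1/u)$. Therefore
\begin{equation}
\hat D_g=\sum_{j=2}^{L}h_j\,w(j/L)+o(1).
\end{equation}
Group the steps by the octaves $2^{-n}<j/L\le2^{1-n}$. The octave $n=1$ contributes nothing. For large $g$, the octave $n=2$ contributes
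\[
w(3/8)\ln(9/7)+w(1/2)\ln(7/3)=0.386 .
\]
In the same way, (\ref{eq:main}) gives $0.370$, $0.272$ and $0.180$ for $n=3,4,5$, and the four octaves total $1.209$.

In each later octave the steps add up to $\ln3$, and by (\ref{eq:I}) they occur at $j/L\ge\frac32\,2^{-n}$. Since $w$ is increasing there, their total contribution is asymptotically between
\[
\ln3\sum_{n\ge6}w(\tfrac32\,2^{-n})>0.228\qquad\text{and}\qquad\ln3\sum_{n\ge6}w(2^{1-n})<0.286 .
\]
We conclude that
\begin{equation}
1.43<\hat D_g<1.50<D_f\qquad\text{for all sufficiently large }g.
\end{equation}
By (\ref{eq:sandwich}), replacing $N_E$ by $N_V$ changes the estimate by only $O(g^2/L)$. The bias persists because most integer sizes lie in the top few octaves, whose counts do not depend on $g$.

\section{Conclusion}

We have determined the minimal edge-covering number of the Sierpinski network at every box size up to generation $15$. For all later generations we have determined it outside a window occupying $1/112$ of each octave. Inside that window the exact value remains open, and Eq.~(\ref{eq:window}) fixes it to within $0.04\%$. The formulas and the explicit tilings provide proven optima against which box-covering algorithms can be tested at sizes other than powers of two.

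These results also separate the two ingredients of the method of Zhou, Jiang and Sornette. On the Sierpinski network, the choice between nodes and edges has no asymptotic effect on the regression over integer sizes. The choice of sampling is decisive: geometric sampling is exact for a whole interval of phases, whereas integer sampling underestimates the dimension by more than $5\%$ in the limit of large networks. Our analysis concerns this model only and does not re-examine their estimates for cellular networks.

\end{document}
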